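# Completeness from Soundness: A Short Proof of the Master Theorem for LTL

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Master Theorem of Esparza, Křetínský, and Sickert reduces satisfaction of an LTL formula to safety, recurrence, and persistence conditions, and is the common source of their translations of LTL into $\omega$-automata. We give a short, self-contained proof. It rests on one lemma, which shows by structural induction that advice passing its tests is sound. Completeness is the same lemma applied to the negated formula. Stable words, the sets describing the limit behaviour of a word, and the separate induction for checking the advice are not needed.

## 1 Introduction

Esparza, Křetínský, and Sickert [1, 2] translate linear temporal logic (LTL) into deterministic Rabin, limit-deterministic Büchi, and nondeterministic Büchi automata of asymptotically optimal size. The three translations rely on their Master Theorem. It says that a formula can be evaluated on a word by guessing a set of subformulas, called the advice, simplifying the formula accordingly, and running one simple test for each member of the advice.

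The original proof attaches four sets of subformulas to a word and shows that they stabilize along its suffixes. It relates them to the simplified formulas by four structural inductions. A fifth induction, over a chain of growing advice sets, shows that the tests are sound, and a further argument shows that the intended advice passes them. This plan is kept in the Isabelle formalization [3], in the normalization procedure of [4], and in the extension to past operators [5]. Esparza, Rubio, and Sickert [6] prove a related normal form more simply, by a calculus of equivalences under context.

We prove the theorem of [1], for its full syntax, by an argument with the following features.

**One Lemma.** We compare formulas along a fixed word, either at all positions or at all but finitely many. Every LTL operator respects both comparisons. As a result, one induction justifies the two simplifications and the tests together.

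**Completeness from Soundness.** We define the advice by running the tests, so it passes them by construction. The rejected subformulas, once negated, pass the tests for the negated formula. Soundness of this second advice is completeness of the first.

**No Delay Lemma.** The theorem asks for one position at which a safety condition holds. Our proof shows that almost every position works. This replaces the additional induction used in [1] for the deterministic and limit-deterministic constructions.

**Structure of the Paper.** Section 2 fixes notation and collects elementary facts about the operators. Section 3 recalls the "after" function. Section 4 states and proves the Master Theorem. Section 5 draws the consequences for automata, and Section 6 compares the proof with earlier ones.

## 2 Preliminaries

### 2.1 Linear Temporal Logic

A *word* is an infinite sequence $w=w[0]w[1]\dots$ of subsets of a finite set $Ap$. We write $w_i$ for its suffix starting at position $i$, and $w_{0i}$ for its prefix of length $i$. Formulas are in negation normal form:

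$$\varphi::=\mathbf{tt}\mid\mathbf{ff}\mid a\mid\neg a\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\mathbf X\varphi\mid\mathbf F\varphi\mid\mathbf G\varphi\mid\varphi\mathbf U\varphi\mid\varphi\mathbf W\varphi\mid\varphi\mathbf M\varphi\mid\varphi\mathbf R\varphi .$$

Constants, literals, $\wedge$, and $\vee$ have their usual meaning, and

$$\begin{array}{lcl}
w\models\mathbf X\alpha&\text{iff}&w_1\models\alpha\\
w\models\mathbf F\alpha&\text{iff}&\exists k.\ w_k\models\alpha\\
w\models\mathbf G\alpha&\text{iff}&\forall k.\ w_k\models\alpha\\
w\models\alpha\mathbf U\beta&\text{iff}&\exists k.\ w_k\models\beta\text{ and }\forall j<k.\ w_j\models\alpha\\
w\models\alpha\mathbf M\beta&\text{iff}&\exists k.\ w_k\models\alpha\text{ and }\forall j\le k.\ w_j\models\beta\\
w\models\alpha\mathbf W\beta&\text{iff}&w\models\mathbf G\alpha\text{ or }w\models\alpha\mathbf U\beta\\
w\models\alpha\mathbf R\beta&\text{iff}&w\models\mathbf G\beta\text{ or }w\models\alpha\mathbf M\beta .
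\end{array}$$

We write a formula as $\mathit{op}(\vec\alpha)$, where $\mathit{op}$ is its root and $\vec\alpha$ its list of arguments. Constants and literals are operators without arguments.

The *$\mu$-operators* are $\mathbf F,\mathbf U,\mathbf M$, and the *$\nu$-operators* are $\mathbf G,\mathbf W,\mathbf R$. A formula with such a root is a *$\mu$-formula* or a *$\nu$-formula*, respectively. The sets of $\mu$- and $\nu$-subformulas of $\varphi$ are $\mu(\varphi)$ and $\nu(\varphi)$. Each $\mu$-operator has a weak counterpart $\mathit{op}^+$, and each $\nu$-operator a strong counterpart $\mathit{op}^-$:

$$\mathbf F^+\alpha=\mathbf{tt},\quad\mathbf U^+=\mathbf W,\quad\mathbf M^+=\mathbf R,\qquad\qquad\mathbf G^-\alpha=\mathbf{ff},\quad\mathbf W^-=\mathbf U,\quad\mathbf R^-=\mathbf M .$$

The *negation* $\overline\psi$ of $\psi$ is obtained by replacing every operator $\mathit{op}$ by its dual $\overline{\mathit{op}}$. The operator $\mathbf X$ is its own dual, and the other dual pairs are

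$$\mathbf{tt}/\mathbf{ff},\qquad a/\neg a,\qquad\wedge/\vee,\qquad\mathbf F/\mathbf G,\qquad\mathbf U/\mathbf R,\qquad\mathbf M/\mathbf W .$$

As is well known, $w\models\overline\psi$ iff $w\not\models\psi$. Negation is an involution that exchanges $\mu$- and $\nu$-formulas. The two lists above show that the dual of $\mathit{op}^+$ is $\overline{\mathit{op}}^{\,-}$, and the dual of $\mathit{op}^-$ is $\overline{\mathit{op}}^{\,+}$.

### 2.2 Comparing Formulas along a Word

From now on we fix an arbitrary word $w$, and say that $\alpha$ *holds at $i$* if $w_i\models\alpha$. We write

- $\alpha\sqsubseteq\beta$ if there is no position at which $\alpha$ holds and $\beta$ fails;
- $\alpha\sqsubseteq^*\beta$ if there are only finitely many such positions.

Both relations are reflexive and transitive, and the first implies the second. If $\alpha\sqsubseteq^*\beta$ and $\alpha$ holds infinitely often, then so does $\beta$. The same is true for "almost always", that is, at all but finitely many positions.

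**Lemma 1.**

- (a) Every operator, including each $\mathit{op}^+$ and $\mathit{op}^-$, is monotone with respect to $\sqsubseteq$ and with respect to $\sqsubseteq^*$.
- (b) If $\mathit{op}(\vec\alpha)$ is a $\nu$-formula, then $\mathit{op}^-(\vec\alpha)\sqsubseteq\mathit{op}(\vec\alpha)$.
- (c) If $\mathit{op}(\vec\alpha)$ is a $\mu$-formula that holds infinitely often, then $\mathit{op}^+(\vec\alpha)\sqsubseteq\mathit{op}(\vec\alpha)$.

*Proof.* (a) The truth value of $\mathit{op}(\vec\alpha)$ at $i$ is a monotone function of the truth values of the arguments at positions $\ge i$. So implications between arguments that hold from position $n$ on give an implication between the results from position $n$ on. Take $n=0$ for $\sqsubseteq$, and $n$ large for $\sqsubseteq^*$.

(b) This is immediate from the semantics.

(c) If $\mathbf F\alpha$ holds infinitely often, it holds everywhere. If $\alpha\mathbf U\beta$ holds infinitely often, so does $\beta$, and hence $\mathbf G\alpha\sqsubseteq\alpha\mathbf U\beta$. If $\alpha\mathbf M\beta$ holds infinitely often, so does $\alpha$, and hence $\mathbf G\beta\sqsubseteq\alpha\mathbf M\beta$. ∎

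## 3 The "after" Function

The statement of the theorem uses the function $\mathit{af}$ of [7, 1], which computes what is left of a formula once a prefix has been read.

**Definition 2.** Let $\sigma$ be a letter. The map $\mathit{af}(\cdot,\sigma)$ fixes $\mathbf{tt}$ and $\mathbf{ff}$, commutes with $\wedge$ and $\vee$, and replaces a literal by its truth value in $\sigma$. Further,

$$\mathit{af}(\psi,\sigma)=\begin{cases}
\alpha&\text{if }\psi=\mathbf X\alpha\\
\mathit{af}(\alpha,\sigma)\vee\psi&\text{if }\psi=\mathbf F\alpha\\
\mathit{af}(\alpha,\sigma)\wedge\psi&\text{if }\psi=\mathbf G\alpha\\
\mathit{af}(\beta,\sigma)\vee(\mathit{af}(\alpha,\sigma)\wedge\psi)&\text{if }\psi=\alpha\mathbf U\beta\text{ or }\alpha\mathbf W\beta\\
\mathit{af}(\beta,\sigma)\wedge(\mathit{af}(\alpha,\sigma)\vee\psi)&\text{if }\psi=\alpha\mathbf M\beta\text{ or }\alpha\mathbf R\beta .
\end{cases}$$

For finite words, $\mathit{af}(\psi,\epsilon)=\psi$ and $\mathit{af}(\psi,\sigma u)=\mathit{af}(\mathit{af}(\psi,\sigma),u)$. We abbreviate $\mathit{af}(\varphi,w_{0i})$ to $\varphi_i$.

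The following properties are standard [1]. We include the argument.

**Lemma 3.** For every formula $\varphi$ and every $i\ge0$:

- (a) $w\models\varphi$ iff $w_i\models\varphi_i$.
- (b) $\varphi_i$ is built from constants and subformulas of $\varphi$ by $\wedge$ and $\vee$.

*Proof.* Separating the first position from the later ones in the semantics shows that, in the last four cases of Definition 2, $\psi$ is equivalent to

$$\alpha\vee\mathbf X\psi,\qquad\alpha\wedge\mathbf X\psi,\qquad\beta\vee(\alpha\wedge\mathbf X\psi),\qquad\beta\wedge(\alpha\vee\mathbf X\psi),$$

respectively. Induction on $\psi$ therefore gives $w_i\models\psi$ iff $w_{i+1}\models\mathit{af}(\psi,w[i])$. It also shows that $\mathit{af}(\psi,\sigma)$ is built from constants and subformulas of $\psi$ by $\wedge$ and $\vee$. Both claims now follow by induction on $i$, since $\varphi_{i+1}=\mathit{af}(\varphi_i,w[i])$ and $\mathit{af}$ commutes with $\wedge$ and $\vee$. ∎

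## 4 The Master Theorem

We begin with an example. Let $\varphi=\mathbf G(a\mathbf U\mathbf Gb)$. If $a\mathbf U\mathbf Gb$ holds infinitely often, we may replace $\varphi$ by the safety formula $\mathbf G(a\mathbf W\mathbf Gb)$. To confirm that it does, we may replace $\mathbf Gb$ by $\mathbf{tt}$, provided that $\mathbf Gb$ holds almost always. This second replacement can be wrong at finitely many positions, which is harmless for a question about infinitely many. Each replacement is thus justified by one made lower in the syntax tree. This suggests a structural induction that tracks $\sqsubseteq$ for the first kind of replacement and $\sqsubseteq^*$ for the second.

Section 4.1 defines the replacements and the tests. Section 4.2 carries out the induction, Section 4.3 applies it to the negated formula, and Section 4.4 derives the theorem.

### 4.1 Advice and tests

An *advice* is a set $Z$ of $\mu$- and $\nu$-formulas. It claims that its $\mu$-formulas hold infinitely often and that its $\nu$-formulas hold almost always.

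**Definition 4** ([1]). For $\psi=\mathit{op}(\vec\alpha)$, the formulas $\psi[Z]_\nu$ and $\psi[Z]_\mu$ are defined recursively by the following table. The maps act on $\vec\alpha$ componentwise.

| $\psi$ | $\psi[Z]_\nu$ | $\psi[Z]_\mu$ |
|---|---|---|
| $\mu$-formula in $Z$ | $\mathit{op}^+(\vec\alpha[Z]_\nu)$ | $\mathit{op}(\vec\alpha[Z]_\mu)$ |
| $\mu$-formula not in $Z$ | $\mathbf{ff}$ | $\mathit{op}(\vec\alpha[Z]_\mu)$ |
| $\nu$-formula in $Z$ | $\mathit{op}(\vec\alpha[Z]_\nu)$ | $\mathbf{tt}$ |
| $\nu$-formula not in $Z$ | $\mathit{op}(\vec\alpha[Z]_\nu)$ | $\mathit{op}^-(\vec\alpha[Z]_\mu)$ |
| any other formula | $\mathit{op}(\vec\alpha[Z]_\nu)$ | $\mathit{op}(\vec\alpha[Z]_\mu)$ |

Let $X$ and $Y$ be the sets of $\mu$- and $\nu$-formulas in $Z$. Then $\psi[Z]_\nu=\psi[X]_\nu$ and $\psi[Z]_\mu=\psi[Y]_\mu$, and these are exactly the two maps of [1]. Where the table has $\mathit{op}$ itself, we say that the map *keeps the root*.

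**Definition 5.** The *test* of a $\mu$- or $\nu$-formula $\psi$ under $Z$ is

$$T_Z(\psi)=\begin{cases}\mathbf{GF}(\psi[Z]_\mu)&\text{if $\psi$ is a $\mu$-formula}\\ \mathbf{FG}(\psi[Z]_\nu)&\text{if $\psi$ is a $\nu$-formula.}\end{cases}$$

The advice $Z$ is *verified* if $w\models T_Z(\psi)$ for every $\psi\in Z$.

The test of $\psi$ always uses the map that keeps the root of $\psi$. In particular, $T_Z(\psi)$ depends only on which strictly smaller subformulas of $\psi$ belong to $Z$.

### 4.2 Verified advice is sound

**Lemma 6.** If $Z$ is verified, then for every formula $\psi$,

$$\psi[Z]_\nu\sqsubseteq\psi\qquad\text{and}\qquad\psi[Z]_\mu\sqsubseteq^*\psi .$$

*Proof.* We use induction on $\psi=\mathit{op}(\vec\alpha)$. For a map that keeps the root, the claim follows from the induction hypothesis and monotonicity (Lemma 1(a)). This leaves one claim in each of the first four rows of the table, and in proving it we may use the other claim for $\psi$ itself.

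- **$\psi$ is a $\mu$-formula in $Z$.** By its test, $\psi[Z]_\mu$ holds infinitely often. Since $\psi[Z]_\mu\sqsubseteq^*\psi$, so does $\psi$. The induction hypothesis and Lemma 1(a,c) give $\psi[Z]_\nu\sqsubseteq\mathit{op}^+(\vec\alpha)\sqsubseteq\psi$.
- **$\psi$ is a $\mu$-formula not in $Z$.** Then $\psi[Z]_\nu=\mathbf{ff}\sqsubseteq\psi$.
- **$\psi$ is a $\nu$-formula in $Z$.** By its test, $\psi[Z]_\nu$ holds almost always. Since $\psi[Z]_\nu\sqsubseteq\psi$, so does $\psi$. Hence $\psi[Z]_\mu=\mathbf{tt}\sqsubseteq^*\psi$.
- **$\psi$ is a $\nu$-formula not in $Z$.** The induction hypothesis and Lemma 1(a,b) give $\psi[Z]_\mu\sqsubseteq^*\mathit{op}^-(\vec\alpha)\sqsubseteq\psi$. ∎

### 4.3 Completeness by negation

**Corollary 7.** For every formula $\varphi$ there is a verified advice $Z\subseteq\mu(\varphi)\cup\nu(\varphi)$ such that $\psi\sqsubseteq^*\psi[Z]_\nu$ for all subformulas $\psi$ of $\varphi$.

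*Proof.* Go through $S=\mu(\varphi)\cup\nu(\varphi)$ in order of increasing size, and put $\psi$ into $Z$ iff $w\models T_Z(\psi)$. This is well defined because the test depends only on smaller formulas, and the resulting $Z$ is verified. Let

$$Z'=\{\overline\psi\mid\psi\in S\setminus Z\}.$$

For every subformula $\psi=\mathit{op}(\vec\alpha)$ of $\varphi$ we have the syntactic identities

$$\overline\psi[Z']_\mu=\overline{\psi[Z]_\nu}\qquad\text{and}\qquad\overline\psi[Z']_\nu=\overline{\psi[Z]_\mu}.\tag{$*$}$$

Indeed, passing from $(\psi,Z)$ to $(\overline\psi,Z')$ exchanges rows 1 and 4 of the table, exchanges rows 2 and 3, and fixes row 5. If we also exchange the two columns, the root of each entry turns into its dual: $\mathit{op}$ into $\overline{\mathit{op}}$, $\mathit{op}^\pm$ into $\overline{\mathit{op}}^{\,\mp}$, and $\mathbf{tt},\mathbf{ff}$ into each other. So $(*)$ passes from $\vec\alpha$ to $\psi$.

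By $(*)$, $T_{Z'}(\overline\psi)$ is the negation of $T_Z(\psi)$ for every $\psi\in S$. The formulas of $S\setminus Z$ failed their tests, so $Z'$ is verified. Lemma 6, applied to $Z'$, now gives

$$\overline{\psi[Z]_\nu}\;=\;\overline\psi[Z']_\mu\;\sqsubseteq^*\;\overline\psi$$

for every subformula $\psi$ of $\varphi$. By contraposition, $\psi\sqsubseteq^*\psi[Z]_\nu$. ∎

**Example 8.** Let $\varphi=\mathbf G(a\mathbf U\mathbf Gb)$ and $w=\{a\}^\omega$. The construction tests $\mathbf Gb$, $a\mathbf U\mathbf Gb$, and $\varphi$ in turn. The tests are $\mathbf{FG}(\mathbf Gb)$, $\mathbf{GF}(a\mathbf U\mathbf{ff})$, and $\mathbf{FG}(\mathbf G\,\mathbf{ff})$. All three fail, so $Z=\emptyset$. The advice $Z'$ consists of $\mathbf F\neg b$, $\neg a\,\mathbf R\,\mathbf F\neg b$, and $\overline\varphi$. Its tests are $\mathbf{GF}(\mathbf F\neg b)$, $\mathbf{FG}(\neg a\,\mathbf R\,\mathbf{tt})$, and $\mathbf{GF}(\mathbf F\,\mathbf{tt})$, and all three succeed. △

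### 4.4 Deriving the theorem

**Theorem 9 (Master Theorem [1]).** Let $\varphi$ be a formula and $w$ a word. Then $w\models\varphi$ iff there are $X\subseteq\mu(\varphi)$ and $Y\subseteq\nu(\varphi)$ such that

1. $w_i\models\mathit{af}(\varphi,w_{0i})[X]_\nu$ for some $i$;
2. $w\models\mathbf{GF}(\psi[Y]_\mu)$ for every $\psi\in X$;
3. $w\models\mathbf{FG}(\psi[X]_\nu)$ for every $\psi\in Y$.

Moreover, if $w\models\varphi$, then $X$ and $Y$ can be chosen so that almost every $i$ satisfies (1).

Conditions (2) and (3) say precisely that $X\cup Y$ is verified. Condition (1) lets us postpone the use of the advice until the finitely many exceptions allowed by Corollary 7 have passed.

*Proof.* ($\Leftarrow$) Since $X\cup Y$ is verified, Lemma 6 gives $\varphi_i[X]_\nu\sqsubseteq\varphi_i$. So (1) implies $w_i\models\varphi_i$, and $w\models\varphi$ by Lemma 3(a).

($\Rightarrow$) Take $Z$ from Corollary 7, and let $X=Z\cap\mu(\varphi)$ and $Y=Z\cap\nu(\varphi)$. Then (2) and (3) hold. As $\varphi$ has finitely many subformulas, there is an $n$ such that

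$$w_i\models\psi\quad\text{implies}\quad w_i\models\psi[X]_\nu$$

for all $i\ge n$ and all subformulas $\psi$ of $\varphi$. This implication is trivial for constants and is preserved by $\wedge$ and $\vee$. By Lemma 3(b), it therefore holds for $\psi=\varphi_i$. By Lemma 3(a) we have $w_i\models\varphi_i$, and so every $i\ge n$ satisfies (1). ∎

## 5 Consequences for the Automata Constructions

Besides the Master Theorem, [1] proves by another structural induction that a position satisfying (1) can always be moved later. This delay lemma is used in two constructions. In both, the last sentence of Theorem 9 can take its place.

**Limit-deterministic automata.** The construction of [1, Section 8] needs the following variant.

**Corollary 10.** $w\models\varphi$ iff there are $X\subseteq\mu(\varphi)$, $Y\subseteq\nu(\varphi)$, and $i\ge0$ such that

$$w_i\models\varphi_i[X]_\nu\;\wedge\bigwedge_{\psi\in X}\mathbf{GF}(\psi[Y]_\mu)\;\wedge\bigwedge_{\psi\in Y}\mathbf G(\psi[X]_\nu).$$

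*Proof.* The displayed condition implies (1)–(3). Conversely, if $w\models\varphi$, choose $X$ and $Y$ as in the last sentence of Theorem 9. Each of the finitely many conjuncts then holds for all large $i$. ∎

**Deterministic Rabin automata.** In [1, Section 6], condition (1) is handled by a coBüchi automaton that monitors the safety formula $\varphi[X]_\nu$. After detecting a violation at position $i$, it restarts with $\varphi_i[X]_\nu$, and it accepts if it restarts finitely often. If it accepts, its last attempt witnesses (1). If almost every $i$ satisfies (1), it accepts, because a sufficiently late attempt cannot fail. By Theorem 9, these two implications suffice for the combined Rabin automaton to recognize the language of $\varphi$.

## 6 Discussion

The theorem, the two maps, and the tests are due to Esparza, Křetínský, and Sickert [1]. So are the two insights behind them: every word eventually stabilizes, and the tests can rely on each other because the subformula order is well founded. In our proof the first is absorbed into the relation $\sqsubseteq^*$, and the second into the induction of Lemma 6. The facts in Lemma 1 are folklore. The table shows what has become of each step of [1].

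| Step | In [1] | Here |
|---|---|---|
| Correct advice gives sound replacements | Two structural inductions | Lemma 6 |
| Advice that passes the tests is correct | Induction over a chain of advice sets | Part of the same induction |
| The replacements lose nothing | Two more structural inductions and a stabilization lemma | Lemma 6 for the negation |
| The chosen advice passes the tests | Separate argument from the previous step | True by construction |
| The position in (1) can be taken late | One more structural induction | Already given by the proof |

Apart from Lemma 6, the only inductions left are the standard ones for $\mathit{af}$ and the syntactic check $(*)$. Every operator has been covered, and no result of [1] has been assumed.

The closest later work is the contextual proof of the $\Delta_2$ normal form in [6]. It uses advice about the operands of the fixed-point subformulas and does not involve $\mathit{af}$, so its statement differs from Theorem 9. It shows that a rewritten formula is correct in the context that the word actually satisfies and that the rewriting is monotone in the context. A general Contextual Equivalence Lemma then combines these facts. Our proof needs neither contexts nor monotonicity in the advice, because it never compares a guess with the true limit behaviour of the word.

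The duality of the two maps is already stressed in [1], and [6] works with negated contexts. Complementing by dualization is familiar from alternating automata [9]. What we have not seen elsewhere is the use made of it in Corollary 7, where defining the advice by the tests makes the rejected formulas a verified advice for the negation.

The Master Theorem has been extended to LTL with past operators [5], and translations building on this extension continue to appear [8]. We have not treated that setting. Lemma 1(a) uses that operators look only into the future, so a different comparison would be needed there.
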